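\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cH{\mathcal H}
\def\cW{\mathcal W}
\def\cR{\mathcal R}
\def\cM{\mathcal M}

\begin{document}

\title{On the non--existence of $1$--regular systems of polar spaces: a pigeonhole proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cP$ be a finite classical polar space. Cossidente, Marino, Pavese and Smaldore showed that $\cP$ has no $1$--regular system with respect to lines if its rank is $4$, and none with respect to planes if its rank is $5$. Their theorem is proved here by one application of the pigeonhole principle, with no eigenvalues and no distinction of cases. The argument works in every rank $d \ge 4$ and extends to $(k-1)$--spaces with $d/2 \le k \le d-2$. Finally, a short counting proof of the same authors' theorem on chains of regular systems is given.
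\end{abstract}

\section{Introduction}

Let $\cP_{d,e}$ be a finite classical polar space of rank $d$ over the field with $q$ elements. Its type is recorded by the parameter $e$, according to the table below, where $q$ is a square in the Hermitian cases.
\begin{center}
\footnotesize
\begin{tabular}{c|c|c|c|c|c}
$\cP_{d,e}$ & $\cQ^+(2d-1,q)$ & $\cH(2d-1,q)$ & $\cW(2d-1,q)$, $\cQ(2d,q)$ & $\cH(2d,q)$ & $\cQ^-(2d+1,q)$ \\
\hline
$e$ & $0$ & $1/2$ & $1$ & $3/2$ & $2$
\end{tabular}
\end{center}
Dimensions are projective, and a subspace of $\cP_{d,e}$ is understood to be totally isotropic or totally singular. The maximal subspaces, called {\em generators}, are $(d-1)$--spaces, and we write $\cM_{d,e}$ for the set they form. The following notion goes back to Segre \cite{Segre}.

\begin{defin}
Let $1 \le k \le d-1$. A subset $\cR$ of $\cM_{d,e}$ is an {\bf $m$--regular system} w.r.t.\ $(k-1)$--spaces if each $(k-1)$--space of $\cP_{d,e}$ is contained in precisely $m$ members of $\cR$.
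\end{defin}

The case $m=1$ is also studied under the name of Steiner systems. In \cite[Theorem 2.5]{CMPS}, Cossidente, Marino, Pavese and Smaldore excluded $1$--regular systems for $(d,k) = (4,2)$ and $(5,3)$, in all six types of polar space. They applied Hoffman's bound to the known spectrum of the distance--$2$ graph on generators and checked ten inequalities. Schmidt and Wei{\ss} \cite{SW} then excluded most pairs $(d,k)$ with $k \ge 2$ by Delsarte's linear programming method. Kiermaier, Schmidt and Wassermann \cite{KSW} treated the hyperbolic quadrics through an analogue of Fisher's inequality. Recently Xu, Feng and Yu \cite{XFY} settled further cases by means of the idempotents and Krein parameters of the dual polar scheme.

The purpose of this note is an elementary proof of the non--existence theorem of \cite{CMPS}. It is given in Section~\ref{sec_main} and rests on a single comparison: a plane has $q^2+q+1$ lines, whereas a $(d-2)$--space lies on at most $q^2+1$ generators. In Section~\ref{sec_smaller} the same idea is applied to a wider range of $k$. The non--existence statements obtained for $k \ge 2$ are all contained in \cite[Theorem 1.1]{SW}, so the contribution is the proof. In Section~\ref{sec_chains}, which is independent of the rest, we reprove \cite[Theorem 3.3]{CMPS}, the other theorem of that paper whose proof uses association schemes. The constructions in \cite[Sections 4--6]{CMPS} are not considered here.

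\section{Preliminaries and the non--existence theorem}\label{sec_main}

We begin with two standard properties of polar spaces.

\begin{lemma}\label{basic}~
\begin{itemize}
\item[$i)$] Each $(d-2)$--space of $\cP_{d,e}$ lies on exactly $q^e+1$ generators.
\item[$ii)$] Let $g$ be a generator and let $\pi$ be a subspace of $\cP_{d,e}$ such that $\pi \cap g$ is a hyperplane of $\pi$. Then some generator through $\pi$ meets $g$ in a $(d-2)$--space.
\end{itemize}
\end{lemma}
\begin{proof}
Part $i)$ is the defining property of the parameter $e$, see \cite[Section 9.4]{BCN}. For $ii)$, take a point $P \in \pi \setminus g$ and put $h = P^\perp \cap g$. Then $h$ contains $\pi \cap g$ and has codimension at most one in $g$, and $\langle P, h \rangle$ is a subspace of $\cP_{d,e}$. Since $g$ is maximal, $h \ne g$. Hence $\langle P, h \rangle$ is a generator which contains $\pi$ and meets $g$ in the $(d-2)$--space $h$.
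\end{proof}

The cases $d=4$ and $d=5$ of the next result are exactly \cite[Theorem 2.5]{CMPS}.

\begin{theorem}\label{main}
If $d \ge 4$, then $\cP_{d,e}$ has no $1$--regular system w.r.t.\ $(d-3)$--spaces. In particular, there is no $1$--regular system
\begin{itemize}
\item[1)] w.r.t.\ lines in $\cQ^+(7,q)$, $\cH(7,q)$, $\cW(7,q)$, $\cQ(8,q)$, $\cH(8,q)$ or $\cQ^-(9,q)$;
\item[2)] w.r.t.\ planes in $\cQ^+(9,q)$, $\cH(9,q)$, $\cW(9,q)$, $\cQ(10,q)$, $\cH(10,q)$ or $\cQ^-(11,q)$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $\cR$ is such a system. Choose a $(d-3)$--space $\ell_0$, let $g_0$ be the member of $\cR$ through it, and let $P \notin g_0$ be a point of another generator through $\ell_0$. Since $g_0$ is the only member of $\cR$ through $\ell_0$, the $(d-2)$--space $\pi = \langle \ell_0, P \rangle$ lies in no member of $\cR$.

As $d \ge 4$, the space $\pi$ has at least $q^2+q+1$ hyperplanes. Each hyperplane $\ell$ of $\pi$ lies in a member $g_\ell$ of $\cR$, and these members are distinct because $g_\ell \cap \pi = \ell$. By Lemma~\ref{basic} $ii)$, every $g_\ell$ meets some generator through $\pi$ in a $(d-2)$--space. But only $q^e+1 \le q^2+1$ generators pass through $\pi$. So one of them, say $\gamma$, meets two distinct members of $\cR$ in $(d-2)$--spaces. These are hyperplanes of $\gamma$, so they have a $(d-3)$--space in common. That $(d-3)$--space lies in two members of $\cR$, a contradiction.
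\end{proof}

\begin{remark}
In the dual polar graph the members of $\cR$ have mutual distance at least $3$. The proof is thus the classical sphere--packing argument of coding theory, restricted to the generators through one subspace. The closest argument for polar spaces known to us is in the proof of \cite[Theorem 1.3]{XFY}, on Steiner systems whose blocks are $(d-2)$--spaces. There the fact that two hyperplanes of a generator share a $(d-3)$--space is used in a count of all generators.
\end{remark}

\section{Regular systems w.r.t.\ smaller subspaces}\label{sec_smaller}

Put $\theta_r = 1+q+\dots+q^r$. We recall the following facts, see \cite[Section 9.4]{BCN}. The subspaces of $\cP_{d,e}$ through a given $(s-1)$--space form a polar space $\cP_{d-s,e}$, called the {\em quotient}. Moreover $\cP_{r,e}$ has $\theta_{r-1}(q^{r+e-1}+1)$ points, and
\begin{equation}\label{generators}
|\cM_{r,e}| = \prod_{i=0}^{r-1} (q^{e+i}+1).
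\end{equation}

\begin{theorem}\label{general}
Let $1 \le k \le d-2$. If $\cP_{d,e}$ has a $1$--regular system w.r.t.\ $(k-1)$--spaces, then
$$
q + q^2 + \dots + q^k \le q^{d+e-k-2}.
$$
\end{theorem}
\begin{proof}
Let $\cR$ be the system. Starting from a $(k-1)$--space $\ell_0$, we obtain as in the proof of Theorem~\ref{main} a $k$--space $\pi$ lying in no member of $\cR$. Its $\theta_k$ hyperplanes $\ell$ lie in distinct members $g_\ell$ of $\cR$. For each $\ell$, Lemma~\ref{basic} $ii)$ gives a generator $\gamma_\ell$ through $\pi$ such that $g_\ell \cap \gamma_\ell$ is a hyperplane of $\gamma_\ell$.

Suppose that $\gamma_\ell$ and $\gamma_{\ell'}$, with $\ell \ne \ell'$, share a $(k+1)$--space $T$. Then each of $g_\ell$ and $g_{\ell'}$ contains a hyperplane of $T$. Hence they share a $(k-1)$--space, which is impossible. Therefore the $\gamma_\ell$ give $\theta_k$ pairwise disjoint generators of the quotient $\cP_{r,e}$ at $\pi$, where $r = d-k-1 \ge 1$. Each of them has $\theta_{r-1}$ points, and so $\theta_k \le q^{r+e-1}+1$.
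\end{proof}

\begin{cor}
If $2 \le k \le d-2$ and $2k \ge d+e-2$, then $\cP_{d,e}$ has no $1$--regular system w.r.t.\ $(k-1)$--spaces. For $d \ge 4$ this applies to every type of polar space whenever $d/2 \le k \le d-2$.
\end{cor}
\begin{proof}
Here $q^{d+e-k-2} \le q^k < q + \dots + q^k$. The last assertion follows from $e \le 2$.
\end{proof}

\begin{prob}
Find an equally direct proof of the non--existence results of \cite{SW, XFY} in the range $2 \le k < (d+e-2)/2$.
\end{prob}

\section{Chains of regular systems by counting}\label{sec_chains}

The following lemma takes the place of the antidesign argument in \cite[Section 3]{CMPS}. Its proof is the double count of \cite[Theorem 7]{KSW}, rewritten with weights so that no Gaussian coefficients have to be computed.

\begin{lemma}\label{density}
Let $\cR$ be an $m$--regular system of $\cP_{d,e}$ w.r.t.\ $(k-1)$--spaces and put $\delta = m/|\cM_{d-k,e}|$. Let $\tau$ be a $(k-2)$--space of $\cP_{d,e}$, empty if $k=1$, and let $\Pi \supseteq \tau$ be a subspace of codimension at most one in the ambient projective space. If $N$ generators $g$ satisfy $\tau \subseteq g \subseteq \Pi$, then exactly $\delta N$ of them belong to $\cR$.
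\end{lemma}
\begin{proof}
Give weight $1-\delta$ to the members of $\cR$ and weight $-\delta$ to the other generators. Then the generators through any $(k-1)$--space $\rho$ of $\cP_{d,e}$ have total weight $0$.

Sum this relation over all $\rho \supseteq \tau$. Each generator through $\tau$ is counted $\theta_{d-k}$ times, so the generators through $\tau$ have total weight $0$. Now sum only over those $\rho \supseteq \tau$ that are not contained in $\Pi$. A generator through $\tau$ is counted $q^{d-k}$ times if it is not contained in $\Pi$, and is not counted otherwise. So the generators through $\tau$ not contained in $\Pi$ also have total weight $0$. By subtraction, the same holds for the $N$ generators in the statement, which is the assertion.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{CMPS}}]\label{chain}
Let $\cP = \cP_{d,e}$, $\cP' = \cP_{d+1,e-1}$ and $\cP'' = \cP_{d,e-1}$ be as in one of the rows below.
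\begin{center}
\begin{tabular}{c|c|c}
$\cP$ & $\cP'$ & $\cP''$ \\
\hline
$\cQ^-(2d+1,q)$ & $\cQ(2d+2,q)$ & $\cQ(2d,q)$ \\
$\cQ(2d,q)$ & $\cQ^+(2d+1,q)$ & $\cQ^+(2d-1,q)$ \\
$\cH(2d,q)$ & $\cH(2d+1,q)$ & $\cH(2d-1,q)$
\end{tabular}
\end{center}
Assume that $\cP$ has an $m$--regular system w.r.t.\ $(k-1)$--spaces and put $m' = m(q^{e-1}+1)$. Then $\cP'$ has an $m'$--regular system w.r.t.\ $(k-1)$--spaces. If $k \ge 2$, then $\cP''$ has an $m'$--regular system w.r.t.\ $(k-2)$--spaces.
\end{theorem}
\begin{proof}
We use the two constructions of \cite{CMPS}. Let $\cR$ be the given system and put $N = |\cM_{d-k+1,e-1}|$. By \eqref{generators}, $\delta N = m'$.

Regard $\cP''$ as the section of $\cP$ by a hyperplane $\Pi$. Each $(k-2)$--space of $\cP''$ lies on $N$ generators of $\cP''$, and by Lemma~\ref{density} exactly $m'$ of them belong to $\cR$. So the members of $\cR$ contained in $\Pi$ form the required system of $\cP''$.

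Next regard $\cP$ as the section of $\cP'$ by a hyperplane $H$. Every generator of $\cP'$ meets $H$ in a generator of $\cP$. Let $\cR'$ consist of those meeting $H$ in a member of $\cR$, and let $\sigma$ be a $(k-1)$--space of $\cP'$. If $\sigma \subseteq H$, then $\sigma$ lies on $m$ members of $\cR$, each contained in $q^{e-1}+1$ generators of $\cP'$. Hence it lies on $m'$ members of $\cR'$.

Otherwise take $P \in \sigma \setminus H$, and put $\tau = \sigma \cap H$ and $\Pi = P^\perp \cap H$. The map $g \mapsto \langle g, P \rangle$ is a bijection from the generators $g$ of $\cP$ with $\tau \subseteq g \subseteq \Pi$ onto the $N$ generators of $\cP'$ through $\sigma$; its inverse is intersection with $H$. By Lemma~\ref{density}, exactly $\delta N = m'$ of the latter belong to $\cR'$.
\end{proof}

\begin{remark}
In the Hermitian case $m' = m(\sqrt{q}+1)$. This is also the value obtained in the proof in \cite{CMPS}. The value $m(q+1)$ printed in the statement there corresponds to a field of order $q^2$.
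\end{remark}

\end{document}
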